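\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cR}{\check R}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Local Operators of the $SU(N)$ Thirring\\ and Principal Chiral Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of the form factor equations of the $SU(N)$ invariant Thirring model and of the $SU(N)$ principal chiral model for every $N\geq3$. Both models have non-diagonal $S$-matrices and bound states. No ansatz is made for the solutions, and their character is obtained in a fermionic form. The chiral operators of the Thirring model have the characters of the level one integrable representations of $\widehat{sl_N}$. Those of the principal chiral model have the character of the differential polynomials in a group valued field.
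\end{abstract}

\section{Introduction}

A massive integrable field theory in two dimensions is expected to have as many local operators as its short distance limit. In the bootstrap approach a local operator is a solution of the form factor equations \cite{Sm}, so the expectation becomes a problem of counting solutions.

We begin with the simplest example which has a non-diagonal $S$-matrix, the $SU(2)$ invariant Thirring model. Nakayashiki \cite{N1,N2} counted the $q$-hypergeometric integrals whose residues vanish and arrived at
\begin{equation}\label{su2}
\sum_{n\equiv i \bmod 2}\frac{q^{n^2/4}}{(q)_n}\sum_{l=0}^n\frac{(q)_n}{(q)_l(q)_{n-l}}\,\xi^{n-2l},
\qquad (q)_n=\prod_{j=1}^n(1-q^j).
\end{equation}
This is a level one character of $\widehat{sl_2}$. The second chirality was included in \cite{JMMT,FJ}. In these works it is assumed that all form factors come from polynomial cycles. For diagonal $S$-matrices see \cite{CM,Ko,DN}.

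In higher rank the particles form bound states, and much less is known. Form factors of the $SU(N)$ invariant Thirring (chiral Gross--Neveu) model were constructed in \cite{Sm,Ta,BFK}, but were not classified. For the $SU(N)$ principal chiral model with $N\geq3$, the results known to us concern two particles or the limit $N\to\infty$ \cite{Or,CC}. In this paper we solve the counting problem for both models. Let us state the result.

Let $N\geq3$ and $V=\C^N$. We put $r=1$ for the Thirring model and $r=2$ for the principal chiral model. The fundamental particle transforms as $V^{\otimes r}$ under $SU(N)^r$. Rapidities are written as $\beta_j=2\pi i z_j$, and we set $z_{jl}=z_j-z_l$, $x_j^\alpha=e^{\alpha\beta_j}$. Let $\Pi^\pm=(1\pm P)/2$, where $P$ is the permutation of $V\otimes V$, and
\begin{equation}\label{Rcheck}
\cR(u)=\Pi^++\frac{c+u}{c-u}\,\Pi^- .
\end{equation}
With $c=1/N$ the $S$-matrix, including the permutation, is \cite{Sm,W}
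\[
S(u)=-\frac{h(u)}{h(-u)}\,\cR(u)^{\otimes r},\qquad
h(u)=\frac{\Gamma(1-c+u)}{\Gamma(1+u)}\Bigl(\frac{\Gamma(c+u)}{\Gamma(1+u)}\Bigr)^{r-1}.
\]
An index $j$ on $S$ or $\cR$ means that it acts on the particles $j,j+1$, and $s_j$ exchanges $z_j$ and $z_{j+1}$. The operator $C$ moves the last particle of a tensor product to the first place. We set $\nu=(2-r)(1-1/N)$.

Fix an integer $k\geq0$ and put $\tau_n=e^{2\pi i(\nu n/2-k/N)}$. We consider meromorphic functions $F_n(z_1,\dots,z_n)\in(V^{\otimes r})^{\otimes n}$, with $n$ in a fixed class modulo $N$, which have a common spin $s$. The latter means that $F_n$ is multiplied by $e^{s\theta}$ when $\theta$ is added to all $\beta_j$. The conditions are as follows.
\begin{itemize}
\item[(I)] $F_n(z)=S_j(z_{j,j+1})F_n(s_jz)$.
\item[(II)] $F_n(z_1+1,z_2,\dots,z_n)=\tau_n\,CF_n(z_2,\dots,z_n,z_1)$.
\item[(III)] On the physical domain $\re z_1\geq\dots\geq\re z_n\geq\re z_1-1$ the function $F_n\prod_{j<l}(z_{jl}-c)(z_{jl}-1+c)$ is holomorphic and grows at most exponentially. The residue of $F_n$ at $z_{j,j+1}=c$ lies in $(\wedge^2V)^{\otimes r}$ with respect to the particles $j,j+1$.
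\end{itemize}
The $a$-string with centre $z$ is the point $(z+\delta_1,\dots,z+\delta_a)$, where $\delta_m=(a+1-2m)c/2$. Let $\Res_aF_n$ be the value of $F_n\prod_{m<a}(z_{m,m+1}-c)$ when the first $a$ variables form a string. For $a<N$ this is the form factor containing the bound state $(\wedge^aV)^{\otimes r}$, and $a=N-1$ gives the antiparticle. Let $\epsilon$ span $(\wedge^NV)^{\otimes r}$.
\begin{itemize}
\item[(IV)] $(\Res_{N-1}F_n)(z;w,z')$ has at most a simple pole at $z-w=1/2$, with residue
\[
\bigl(1-\tau_n^{-1}S_N(w-z'_1)\cdots S_{n-1}(w-z'_{n-N})\,C^{-1}\bigr)\bigl(\epsilon\otimes F_{n-N}(z')\bigr).
\]
\item[(V)] For every $\varepsilon>0$, $F_n=O(x_j^{-k/N-\varepsilon})$ as $\beta_j\to-\infty$, the other rapidities being real, distinct and fixed.
\end{itemize}
Conditions (I)--(IV) are the form factor equations written for the fundamental particles. A non-zero constant in (IV) would only rescale the $F_n$. The class of $k$ modulo $N$ is the index of mutual locality. A solution which is bounded by a power of the energy, with an exponent independent of $n$, satisfies (V) for all large $k$ in its class. The solutions with $k=0$ are called chiral.

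Let $\cF_{n,k}$ be the span of the finite sequences $(F_m)_{m\leq n,\,m\equiv n}$ which satisfy (I)--(V). Its character is the trace of $q^s(\xi_1,\dots,\xi_r)$, $\xi_\alpha\in SU(N)$. For a partition $\lambda$ we denote the lengths of its columns by $a_1\geq\dots\geq a_\ell$ and the number of columns of length $a$ by $n_a$. We put
\[
(q)_\lambda=\prod_a(q)_{n_a},\qquad(\lambda,\lambda)=\sum_{j,l}\min(a_j,a_l)-\frac{|\lambda|^2}{N}.
\]
Let $P_\lambda(\xi;q)$ be the Macdonald polynomial with $t=0$ \cite{M}.

\begin{theorem}\label{main}
The natural map $\cF_{n+N,k}\to\cF_{n,k}$ is surjective, and
\begin{equation}\label{fermi}
\ch\cF_{n,k}=\sum_{\substack{|\lambda|\leq n,\ |\lambda|\equiv n\\ a_1<N}}
\frac{q^{(2-r)(\lambda,\lambda)/2-k|\lambda|/N}}{(q)_\lambda}\prod_{\alpha=1}^rP_\lambda(\xi_\alpha;q).
\end{equation}
\end{theorem}

Thus every finite solution continues to an infinite one. Let $\cF^{(i)}_k$ be the span of the $SU(N)^r$-finite solutions $(F_n)_{n\equiv i}$. Let $L(\Lambda_i)$, $i\in\Z/N\Z$, be the level one integrable representations of $\widehat{sl_N}$, graded by conformal weight.

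\begin{theorem}\label{cft}
{\rm(i)} For the Thirring model $\ch\cF^{(i)}_0=\ch L(\Lambda_i)$. More generally
\[
\ch\cF^{(i)}_k=\ch L(\Lambda_{i+k})(q,\xi)\cdot\ch D_k(q^{-1},\xi),
\]
where $D_k\subset L(\Lambda_{-k})$ is the $sl_N$-stable Demazure module, of dimension $N^k$, attached to the weight $k\varpi_{N-1}$. As $k\to\infty$ in its class, $D_k$ exhausts $L(\Lambda_{-k})$.

{\rm(ii)} For the principal chiral model $\bigoplus_i\cF^{(i)}_0$ has the same character as the algebra $\C[SL_N[[t]]]$ of polynomials in the entries of $g,\partial_+g,\partial_+^2g,\dots$, where $g$ is a field with $\det g=1$.
\end{theorem}

Part (i) is the operator content of the level one Wess--Zumino--Witten model, with both chiralities. Part (ii) is the content predicted by asymptotic freedom. As in \cite{N1}, these are statements on the solutions of the form factor equations. We do not discuss the convergence of the resulting series for correlation functions.

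Our proof uses no integral formulae. An asymptotic solution of the qKZ equation turns (I)--(III) into polynomial equations over a Hecke algebra. Residues along strings, taken in the manner of \cite{FS}, reduce the problem to entire solutions for the bound states. We show that these form a free module. The last step of this is a comparison of the degree and the zeros of a determinant, an idea taken from \cite{N1}. The main difficulty is that the Hecke parameter is a root of unity at $c=1/N$. To overcome it we determine the integral form of the monodromy representation and use global bases. Finally, solutions of (IV) are constructed for generic $c$, where the two terms of (IV) belong to two different poles, and we let $c\to1/N$.

In section 2 we remove the scalar factor from the equations, and in section 3 we pass to the Hecke algebra. Residues along strings are studied in section 4. Section 5 contains the structure theorem for entire solutions, assuming a proposition on the KZ equation which is proved in section 6. Theorems \ref{main} and \ref{cft} are proved in sections 7 and 8. The scalar factor is described in appendix A.

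\section{Reduced equations}

Let $\zeta(u)$ be the function of appendix A and write
\[
F_n=Z_nG_n,\qquad Z_n=(x_1\cdots x_n)^{\nu n/2-k/N}\prod_{j<l}\zeta(z_{jl}).
\]
Then (I) and (II) become
\begin{equation}\label{red}
G(z)=\cR_j(z_{j,j+1})^{\otimes r}G(s_jz),\qquad G(z_1+1,z_2,\dots)=CG(z_2,\dots,z_n,z_1).
\end{equation}

We shall often use the following remark. At a general point of a hyperplane $z_{jl}=\text{const}$, the matrices which exchange $z_j$ or $z_l$ with a third variable are holomorphic and invertible. So in studying zeros and poles along this hyperplane we may assume $l=j+1$. For example, $S(0)=-1$ shows that $F_n$ vanishes on $z_{jl}=0$, and then by (II) on $z_{jl}=1$. These are the only zeros of $Z_n$ in the physical domain. Hence $F_n$ and $G_n$ have the same poles there.

From now on $c$ is a parameter, $0<c<1/2$. We put $\omega=e^{2\pi ic}$, and call $c$ \emph{generic} if $\omega$ is transcendental.

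A function is called \emph{moderate} if it grows at most exponentially when $\re z$ is bounded and $|\im z_{jl}|\geq1$ for all $j\neq l$. It is \emph{tame} if moreover it is $O(x_j^{-\varepsilon})$ for all $\varepsilon>0$ in each of the limits in (V). An entire function which is periodic under $\Z^n$ is a Laurent polynomial in $x$ if it is moderate, and a polynomial if it is tame. The degree of a homogeneous function is defined by $\deg x_j=1$.

Let $W_n(c)$ be the span of the tame homogeneous solutions of (\ref{red}) whose poles and residues in the physical domain are as in (III). We set
\[
\gamma_p(u)=\Gamma(p+u)\Gamma(1+p-u).
\]
It satisfies
\begin{equation}\label{gamma}
\gamma_p(1-u)=\gamma_p(u),\qquad\frac{\gamma_p(u)}{\gamma_p(-u)}=\frac{p-u}{p+u}.
\end{equation}

\begin{lemma}\label{poles}
For $G\in W_n(c)$ the function $G/\prod_{j<l}\gamma_{-c}(z_{jl})$ is entire.
\end{lemma}

\pf Every point is carried into the physical domain by (\ref{red}). So all poles lie on hyperplanes $z_{jl}=u$ with $u$ real. The order $m(u)\geq0$ of the pole does not depend on $j<l$, and it is known for $0\leq u\leq1$. The second equation of (\ref{red}) gives $m(u)=m(1-u)$. Since $\cR(u)$ is holomorphic for $\re u\leq0$, the first one gives $m(u)\leq m(-u)=m(u+1)$ for $u<0$. Finally $m(-c)=0$, because $\cR(-c)=\Pi^+$ annihilates the residue at $c$. \QED

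\section{Asymptotic solution and the Hecke algebra}

Consider (\ref{red}) with $r=1$. By the Yang--Baxter equation it defines, for each $w\in\mathfrak S_n\ltimes\Z^n$, a matrix $K_w(z)$ on $V^{\otimes n}$ such that $G(wz)=K_w(z)G(z)$. Put
\[
R(u)=P\cR(u)=1+\frac{c(1-P)}{u-c},\qquad A=\sum_{j<l}(1-P_{jl}),\qquad o=(1-n,\dots,-1,0).
\]
The matrix $A$ is central in $\C[\mathfrak S_n]$, so it commutes with every $K_w$. The matrix $K_o$ of the translation by $o$ is an ordered product of the factors $R_{jl}(z_{jl}-m)$ with $j<l$ and $1\leq m\leq l-j$. In the spirit of Birkhoff's theory we define
\[
\Lambda(z)=\lim_{L\to\infty}L^{cA}K_{Lo}(z).
\]
We also need the KZ equation
\begin{equation}\label{KZ}
\frac{\partial\psi}{\partial y_j}=-c\sum_{l\neq j}\frac{1-P_{jl}}{y_j-y_l}\,\psi,\qquad y_1<\dots<y_n.
\end{equation}
Its space $M$ of solutions is identified with $V^{\otimes n}$ by $\psi\mapsto\psi(o)$. Let $\sigma_j$ be the operator on $M$ given by the continuation along a half turn of $y_j,y_{j+1}$, followed by $P_{j,j+1}$. The orientation is fixed in the proof below.

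\begin{prop}\label{Lambda}
{\rm(i)} $\Lambda$ is holomorphic in $(c,z)$ off the hyperplanes $z_{jl}\in c+\Z_{>0}$, $j<l$, and $\Lambda^{-1}$ is holomorphic off $z_{jl}\in-c+\Z_{>0}$. Both have degree $0$. They are bounded by a power of $1+|z|$ when $\re z$ is bounded and $z$ stays away from these hyperplanes. For $m\in\Z^n$ we have $\Lambda(z+m)K_m(z)=\Lambda(z)$.

{\rm(ii)} We have $(\sigma_j-1)(\sigma_j+\omega)=0$ and
\begin{equation}\label{B}
\Lambda(z)\cR_j(z_{j,j+1})\Lambda(s_jz)^{-1}=B_j(x_j/x_{j+1}),\qquad B_j(t)=\frac{t\sigma_j-\omega\sigma_j^{-1}}{t-\omega}.
\end{equation}
\end{prop}

\pf (i) Passing from $L$ to $L+1$ multiplies the sequence by $(1+1/L)^{cA}K_o(z+Lo)$. For large $L$ and bounded $\re z$ this factor is $1+O(1/L)$, uniformly in $\im z$. When $L\gg1+|z|$ the terms of order $1/L$ cancel, and it is $1+O((1+|z|)/L^2)$. This gives the convergence and the bounds. The last formula follows from $K_m(z+Lo)\to1$.

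(ii) Call the left hand side $B_j$. By (i) it is periodic. It is the limit of the matrices $K_w$ which lead from $s_jz+Lo$ to $z+Lo$. They contain each factor $R_{j,j+1}(z_{j,j+1}+m)$, $|m|\leq L$, once, and all their other factors have large arguments. Hence $(t-\omega)B_j$ is entire, where $t=x_j/x_{j+1}$. By the bounds in (i) it is a polynomial in $t$ of degree at most one, with constant coefficients.

Let $\Psi$ be the fundamental solution of (\ref{KZ}) with $\Psi(o)=1$. At $z=Ly$ the translations $K_m$ form an Euler scheme for (\ref{KZ}) with step $1/L$. Therefore $L^{-cA}\Lambda(Ly)\to\Psi(y)^{-1}$, provided the ray $y+\mathbb R_{\geq0}\,o$ avoids the diagonals and $\Psi$ is continued along it. Let $y$ be obtained from $o$ by replacing $o_j,o_{j+1}$ with $o_j+\frac12-i$, $o_j+\frac12+i$. Then $t\to\infty$ at $z=Ly$, and we get
\[
B_j(\infty)=\Psi(y)^{-1}P_{j,j+1}\Psi(s_jy)=\sigma_j.
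\]
Now $B_j(t)B_j(1/t)=1$ gives $B_j(0)=\sigma_j^{-1}$, and $B_j(1)=1$ is the quadratic relation. \QED

Thus $M$ is a module over the Hecke algebra $H$ with parameter $\omega$. Let $w_0$ be the longest permutation and $\Lambda'(z)=\Lambda(w_0z)K_{w_0}(z)$. To a function $G$ we attach
\[
X=\prod_{j<l}(x_j-\omega x_l)\,\Lambda G\quad(r=1),\qquad X=(\Lambda\otimes\Lambda')G\quad(r=2).
\]
Let $\sigma_j$ act on the first factor of $M^{\otimes r}$. Put $\sigma_j'=-\omega$ for $r=1$ and $\sigma'_j=1\otimes\sigma_{n-j}$ for $r=2$.

\begin{prop}\label{poly}
The map $G\mapsto X$ identifies $W_n(c)$ with the space of $X\in M^{\otimes r}[x_1,\dots,x_n]$ such that
\begin{equation}\label{Heq}
T_jX=\sigma'_jX,\qquad T_j=\sigma_js_j+(1-\omega)\frac{s_j-1}{x_j/x_{j+1}-1}\quad(1\leq j<n).
\end{equation}
If ``tame'' is replaced by ``moderate'', the same holds with Laurent polynomials.
\end{prop}

\pf By Proposition \ref{Lambda}, (\ref{red}) says that $X$ is periodic and $B_j(t)X(s_jx)=B'_j(t)X(x)$, where $B'_j$ is formed from $\sigma'_j$ as in (\ref{B}). This is (\ref{Heq}).

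Poles of $X$ can only lie on $z_{jl}\in\pm c+\Z$. It is enough to examine $u=z_{j,j+1}=\pm c$, where $\Lambda$ is invertible at a general point. Let $r=1$. Then $X$ is regular at $u=c$ if and only if $G$ has at most a simple pole there. It is regular at $u=-c$ if and only if $G$ is, which means that the residue at $u=c$ is antisymmetric. Let $r=2$. Then $X$ differs by an invertible matrix from
\[
(1\otimes\cR_j(-u))G(z)=(\cR_j(u)\otimes1)G(s_jz).
\]
Its regularity at $u=c$ and $u=-c$ says that the pole of $G$ is simple, with residue antisymmetric in the second and in the first copy respectively.

Conversely, if $X$ is regular, the only possible poles of $G$ in the physical domain are $z_{jl}=c,1-c$, and the second is obtained from the first by (\ref{red}). The growth conditions correspond by Proposition \ref{Lambda} (i). \QED

In particular, for $G\in W_n(c)$, bounded $\re z$ and $z$ away from the hyperplanes $z_{jl}\in\pm c+\Z$, there is an exponent $p$ such that
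\begin{equation}\label{bound}
|G|\leq\text{const}\,(1+|z|)^p\,|X(x)|\prod_{j<l}\max(|x_j|,|x_l|)^{r-2}.
\end{equation}
In the limit (V), $|Z_n|$ equals $x_j^{\nu/2-k/N}$ up to powers of $\beta_j$. Since $0\leq\nu/2<1$, condition (V) says exactly that $X$ is a polynomial. \emph{So $F_n$ satisfies {\rm(I)--(III)} and {\rm(V)} if and only if $G_n\in W_n(1/N)$.}

\begin{cor}\label{count}
Let $c$ be generic. With respect to the degree of $X$, the character of $W_n(c)$ is that of $\wedge^n(V[x])$ for $r=1$, and that of $\mathrm{Sym}^n((V\otimes V)[x])$ for $r=2$.
\end{cor}

\pf The Demazure--Lusztig operators $T_j$ define a representation of $H$ on each homogeneous part of $M[x]$, and (\ref{Heq}) describes a space of $H$-homomorphisms. All operators are entire in $c$. So the dimension is constant on the connected set of $c\in\C$ where $H$ is semisimple. This set contains $c=0$, where $\sigma_j=P_{j,j+1}$. \QED

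For $r=1$ this is a space of $q$-wedges in the sense of \cite{KMS}.

\section{Residues along strings}

In this section and the next we treat two cases together.
\begin{itemize}
\item[(G)] $c$ is generic and close to $1/N$. Strings and columns have length at most $N$. We put $W'_n=W_n(c)$.
\item[(P)] $c=1/N$. Strings and columns have length at most $N-1$. We let $W'_n$ be the space of $G\in W_n(c)$ such that $(\Res_{N-1}G)(z;w,\dots)$ has no pole at $z-w=1/2$.
\end{itemize}

We recall the fusion of $R$-matrices \cite{KRS}. The product of the $R(u+\delta_m)$ over an $a$-string acts on $\wedge^aV\otimes V$ as $\frac{u+\delta_1}{u-\delta_1}R^{a,1}(u)$. For $b\leq a$, the product of the $R^{a,1}$ over a $b$-string acts on $\wedge^aV\otimes\wedge^bV$ as $R^{a,b}(u)$. Here $R^{a,b}(u)$ acts on the irreducible component with columns $(a+m,b-m)$ by
\begin{equation}\label{fused}
\prod_{e=1}^m\frac{u+p_e}{u-p_e},\qquad p_e=\frac{(a-b+2e)c}{2}.
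\end{equation}
With $u=z-w$ define
\[
\varphi_a(z,w)=e^{-\pi i(a-1)(z+w)}\prod_{m=2}^a\gamma_{\delta_m}(u)\quad(r=1),\qquad
\varphi_a(z,w)=\frac{\gamma_{\delta_a}(u)}{\gamma_{\delta_1}(u)}\quad(r=2),
\]
and, with $x=e^{2\pi iz}$,
\[
(\rho_aG)(z;w_1,w_2,\dots)=x^{(2-r)a(a-1)/2}\,\frac{(\Res_aG)(z;w_1,w_2,\dots)}{\prod_j\varphi_a(z,w_j)}.
\]
By (\ref{gamma}), division by $\varphi_a$ removes the scalar factor in the fusion. Hence $\rho_aG$ satisfies equations of the form (\ref{red}), in which the string is exchanged with a $w_j$ by $(PR^{a,1})^{\otimes r}$.

The operation can be repeated in the variables $w_j$. For a partition $\lambda$ of $n$ put $\rho_\lambda=\rho_{a_\ell}\cdots\rho_{a_1}$. Then $Y=\rho_\lambda G$ is a function of the centres $z_1,\dots,z_\ell$ with values in $(\wedge^\lambda)^{\otimes r}$, where $\wedge^\lambda=\bigotimes_j\wedge^{a_j}V$. Writing $R_{jl}$ for the matrix (\ref{fused}) on the factors $j,l$, we have
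\begin{equation}\label{Yeq}
\begin{split}
Y(\dots,z_j-1,\dots)&=\Bigl(\prod_{l>j}R_{jl}(z_{jl}-1)\prod_{l<j}R_{jl}(z_{jl})\Bigr)^{\otimes r}Y(z),\\
Y(z)&=\bigl(P_{j,j+1}R_{j,j+1}(z_{j,j+1})\bigr)^{\otimes r}Y(s_jz)\qquad\text{if }a_j=a_{j+1},
\end{split}
\end{equation}
the products being taken with increasing $l$. Let $E^{(r)}_\lambda$ be the span of the entire, tame, homogeneous solutions of (\ref{Yeq}). It is a module over the ring $A_\lambda$ of polynomials in $x_1,\dots,x_\ell$ which are symmetric in the variables with equal $a_j$. We have $\ch A_\lambda=1/(q)_\lambda$.

We order partitions lexicographically by $(a_1,a_2,\dots)$. Let $W_{\leq\lambda}$ (resp. $W_{<\lambda}$) be the space of $G\in W'_n$ with $\rho_\kappa G=0$ for all $\kappa>\lambda$ (resp. $\kappa\geq\lambda$).

\begin{prop}\label{gordon}
$\rho_\lambda$ induces an injection $W_{\leq\lambda}/W_{<\lambda}\to E^{(r)}_\lambda$. It raises the degree by $(2-r)\bigl(\binom n2-\sum_{j<l}a_l\bigr)$.
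\end{prop}

\pf Up to powers of $u$, the function $\varphi_a$ has the size $\max(|x|,|e^{2\pi iw}|)^{(r-2)(a-1)}$. Together with (\ref{bound}) and Cauchy's formula this shows that $\rho_\lambda G$ is tame. The degree is computed directly. It remains to show that $\rho_\lambda G$ is entire.

We prove by induction on $p$ that $\rho_{a_p}\cdots\rho_{a_1}G$ becomes entire after division by $\prod_{j<l}\gamma_{-c}(w_j-w_l)$. The case $p=0$ is Lemma \ref{poles}. Let $G'$ be the function obtained after $p-1$ steps, and let $a=a_p$. We have to exclude poles of $\rho_aG'$ in $u=z-w$, where $w$ is one of the remaining variables. As in Lemma \ref{poles}, the order of the pole is invariant under $u\mapsto1-u$, and for $u<0$ it is at most the order at $-u$. So we may assume $0\leq u\leq1/2$.

By the induction hypothesis the poles of $\Res_aG'$ in $u$ are among those of
\[
\prod_{m=1}^a\gamma_{-c}(u+\delta_m)=\gamma_{-(a+1)c/2}(u)\prod_{m=2}^a\gamma_{\delta_m}(u).
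\]
The first factor allows poles at $u=(a+1)c/2$ and $1-(a+1)c/2$. In case (P) with $a=N-1$ they are absent by the definition of $W_n'$. Otherwise they are simple, and the residue at the first one is proportional to $\Res_{a+1}G'$. This vanishes because $G\in W_{\leq\lambda}$, or because $\wedge^{N+1}V=0$ if $a=N$. The second one is then absent by symmetry. For $r=1$ the remaining factors are cancelled by $\varphi_a$, and we are done.

For $r=2$, $\varphi_a$ has no zeros in the interval, and it cancels the pole at $u=-\delta_a$. We must show that $\Res_aG'$ is regular at $w=z+\delta_m$ for $1<m<a$. Let $G''$ be the residue along the same string when $w$ is placed between its members $m-1$ and $m$. It has at most a double pole in $v=z+\delta_m-w$, and it is antisymmetric in the members $m,m+1$ in both copies. To obtain $\Res_aG'$ we move $w$ to the right. In each copy this applies $\cR_2(v-c)\cR_1(v)$ to $V\otimes\wedge^2V$, followed by matrices regular at $v=0$. Since $\cR(0)=1$ and $\cR(-c)=\Pi^+$, the first operator vanishes at $v=0$. The two copies give a double zero. \QED

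\section{Entire solutions}

\begin{theorem}\label{free}
In the cases {\rm(G)} and {\rm(P)}, $E^{(r)}_\lambda$ is a free $A_\lambda$-module and
\[
\ch E^{(r)}_\lambda=\frac1{(q)_\lambda}\prod_{\alpha=1}^rP_\lambda(\xi_\alpha;q).
\]
\end{theorem}

We first recall some facts on quantum affine algebras. Let $\cO$ be the ring of germs of holomorphic functions of $c$ at $1/N$. Let $U$ be the restricted form over $\cO$ of $U'_v(\widehat{sl_N})$, where $v^{-2}=\omega$, and let $\bV=\cO^N$ be its vector representation. The $R$-matrix of $U_v(sl_N)$, normalized to have the eigenvalues $1,-\omega$, defines an action of the $\sigma_j$ on $\bV^{\otimes n}$. The matrices $B_j(x_j/x_{j+1})$ intertwine the tensor products of evaluation modules \cite{J}. Let $U^+$ be generated by the finite part of $U$ and by the divided powers of that affine Chevalley generator which has degree one in $x$.

Divide the $n$ positions into consecutive blocks of sizes $a_1,\dots,a_\ell$. For an $H$-module $L$ put $L(\lambda)=L/\sum_j\Ker(\sigma_j-1)$, where $j$ and $j+1$ lie in the same block. We denote by $X|_\lambda$ the image of $X$ in this quotient, when the variables in each block form a string in the \emph{reversed} order. There $x_j/x_{j+1}=\omega^{-1}$, and $B_j(\omega^{-1})$ is the projection onto $\Ker(\sigma_j-1)$. Hence $X\mapsto X|_\lambda$ is $U$-linear, and $\bV^{\otimes n}(\lambda)[x_1^{\pm1},\dots,x_\ell^{\pm1}]$ is a tensor product of fundamental modules. Let $v_\lambda$ be the product of their highest vectors.

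The module $Uv_\lambda$ is an extremal weight module, and $U^+v_\lambda$ is a Demazure submodule of it. From the description of their global bases \cite{Ka,BN,NS} we use the following. There are homogeneous weight vectors $g_b\in U^+v_\lambda$, indexed by the elements $b$ of the crystal of $\wedge^\lambda$, with these properties.
\begin{itemize}
\item[(a)] They generate $Uv_\lambda$ over the ring of Laurent polynomials with coefficients in $\cO$ which are symmetric in the variables with equal $a_j$.
\item[(b)] If $b$ is not a highest element for $sl_N$, then $g_b\in\sum_{1\leq j<N,\,m\geq1}f_j^{(m)}Uv_\lambda$.
\item[(c)] $\sum_bq^{\deg g_b}\xi^{\mathrm{wt}\,b}=P_\lambda(\xi;q)$.
\end{itemize}
We need two further facts.
\begin{itemize}
\item[(d)] At $c=1/N$ and for general $x_1,\dots,x_\ell$, the tensor product of fundamental modules is irreducible. Indeed its $q$-character has only one dominant monomial \cite{FM}.
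\item[(e)] Let $\mathcal B_\mu$ be the set of highest elements of weight $\mu$. Let $d_{jl,e}$ be the multiplicity of the irreducible representation $V_\mu$ in that part of $\wedge^\lambda$ where the factors $j,l$ lie in the components with $m\geq e$ in (\ref{fused}). Then
\[
\sum_{b\in\mathcal B_\mu}\deg g_b=\sum_{j<l}\sum_{e\geq1}d_{jl,e}.
\]
Indeed the coefficient of $\ch V_\mu$ in $P_\lambda$ is a Kostka polynomial. By \cite{NY} it is the generating function on $\mathcal B_\mu$ of the sum over all pairs $j<l$ of the local energy $m$.
\end{itemize}

Write $M=\bigoplus_\mu V_\mu\otimes M_\mu$ and regard $M_\mu$ as an $H$-module over $\cO$. Let $Q_\mu$ be the weight $\mu$ subspace of $\bV^{\otimes n}$, divided by its intersection with the isotypic components of higher weights. These components are taken over the field of fractions of $\cO$.

\begin{prop}\label{lattice}
$M_\mu\cong Q_\mu$ as $H$-modules over $\cO$.
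\end{prop}

This is proved in the next section. Here we deduce the theorem from it.

\medskip
\noindent{\it Proof of Theorem \ref{free}.}\quad We begin with $r=1$, and work in the multiplicity space of a fixed $V_\mu$.

\smallskip
\noindent{\it Step 1. Construction of independent functions.} Take reversed strings whose centres avoid the hyperplanes $z_{jl}\in\Z+\frac c2\Z$. If $j,j+1$ lie in one block, then $\Lambda(z)$ and $\Lambda(s_jz)$ are invertible. So by (\ref{B}), $\Lambda$ maps the image of $\Pi^+_{j,j+1}$ onto $\Ker(\sigma_j-1)$. It induces an isomorphism
\[
\Lambda_\lambda(z_1,\dots,z_\ell):\ \wedge^\lambda\longrightarrow M(\lambda)
\]
for all $c$ near $1/N$, including $1/N$. For $b\in\mathcal B_\mu$ let $\bar g_b$ be the image of $g_b$ in $Q_\mu(\lambda)[x]=M_\mu(\lambda)[x]$. For $\mu=\lambda$ the multiplicity space is a line, so $\theta=\Lambda_\lambda^{-1}\bar v_\lambda$ is a scalar function. Put
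\[
Y_b=\theta^{-1}\Lambda_\lambda^{-1}\bar g_b,\qquad b\in\mathcal B_\mu.
\]
These functions are tame and $\deg Y_b=\deg g_b$. By (a) and (d), the $g_b$ span the whole tensor product at $c=1/N$ and general $x$. By (b), those of weight $\mu$ which are not highest have zero image in $Q_\mu(\lambda)$. Hence the values of the $Y_b$, $b\in\mathcal B_\mu$, at a general point form a basis of the multiplicity space. This holds at $c=1/N$ and therefore for $c$ near $1/N$.

\smallskip
\noindent{\it Step 2. $Y_b\in E_\lambda^{(1)}$.} Let $c$ be generic. The solutions $X\in\bV^{\otimes n}[x]$ of (\ref{Heq}) form a $U^+$-module. As in Corollary \ref{count}, it has the character of $\wedge^n(V[x])$. If $X$ has weight $\mu$, its image in $Q_\mu[x]$ gives an element $G\in W_n(c)$ by Proposition \ref{poly}. By Lemma \ref{poles}, $G$ is regular on reversed strings. By (\ref{red}), its residue on a string is a non-zero multiple of its antisymmetrized value on the reversed string. Thus $\rho_\lambda G$ equals $\Lambda_\lambda^{-1}\overline{X|_\lambda}$, multiplied by a non-zero scalar function which does not depend on $X$ or $\mu$.

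Up to a constant there is one solution $X_\lambda$ of weight $\lambda$ and degree $\sum_{j<l}a_l$. At $v=1$ it becomes the wedge of the vectors $e_jx^m$ with $0\leq m<\lambda_j$, where $e_j$ is the standard basis of $V$. For $\kappa>\lambda$ the weight $\lambda$ does not occur in $\wedge^\kappa$, so $X_\lambda|_\kappa=0$. We have $X_\lambda|_\lambda=fv_\lambda$ with a polynomial $f$. It is non-zero, since at $v=1$ it is a product of Vandermonde determinants and $v$ is transcendental. By Proposition \ref{gordon} the corresponding $\rho_\lambda G$ is a polynomial of degree $0$, that is, a non-zero constant.

Write $g_b=u_bv_\lambda$ with $u_b\in U^+$. The element $G$ attached to $u_bX_\lambda$ lies in $W_{\leq\lambda}$, and $\rho_\lambda G$ is a non-zero constant multiple of $Y_b$. So $Y_b\in E^{(1)}_\lambda$ for generic $c$. As a function of $(c,z)$, $Y_b$ can have poles only on the hyperplanes of Step 1. We have shown that they are absent for a dense set of real $c$. Hence $Y_b$ is entire and satisfies (\ref{Yeq}) also at $c=1/N$.

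\smallskip
\noindent{\it Step 3. The determinant.} Set
\[
D_\mu=\prod_{j<l}\prod_{e\geq1}\Bigl(\frac{(x_jx_l)^{1/2}}{\gamma_{p_e}(z_{jl})}\Bigr)^{d_{jl,e}},
\]
where $p_e>0$ belongs to the pair $(a_j,a_l)$. By (\ref{gamma}) and (\ref{fused}), $D_\mu$ and $\det(Y_b)$ satisfy the same difference equations. So their ratio $\det(Y_b)/D_\mu$ is periodic. The zeros of $D_\mu$ are hyperplanes $z_{jl}=u$ with $u\notin[0,1]$. A periodic function with no other poles is entire. Since $D_\mu^{-1}$ is tame, the ratio is a polynomial. It has degree $0$ by (e), and it is non-zero by Step 1. Thus $\det(Y_b)$ is a non-zero constant multiple of $D_\mu$.

Now expand any $Y\in E^{(1)}_\lambda$ in terms of the $Y_b$. By (\ref{Yeq}) the coefficients are periodic, and symmetric in the variables with equal $a_j$. By Cramer's rule they are tame and have poles only at the zeros of $D_\mu$. Hence they lie in $A_\lambda$. The same argument applies to the expansion of $Y\in E_\lambda^{(2)}$ in terms of the $Y_b\otimes Y_{b'}$. The character follows from (c). \QED

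\begin{cor}\label{onto}
In case {\rm(G)} the map $\rho_\lambda:W_{\leq\lambda}\to E^{(r)}_\lambda$ is surjective.
\end{cor}

\pf Let $\xi^{(j)}$ denote the eigenvalues of $\xi$. The Cauchy identities for Macdonald polynomials \cite[Ch.~VI]{M} specialize to
\begin{align}
\sum_{a_1\leq N}\frac{t^{|\lambda|}q^{\sum_{j<l}a_l}}{(q)_\lambda}P_\lambda(\xi;q)&=\prod_{m\geq0}\prod_j(1+tq^m\xi^{(j)}),\nonumber\\
\sum_{a_1\leq N}\frac{t^{|\lambda|}}{(q)_\lambda}P_\lambda(\xi_1;q)P_\lambda(\xi_2;q)&=\prod_{m\geq0}\prod_{j,l}\frac1{1-tq^m\xi_1^{(j)}\xi_2^{(l)}}.\label{cauchy}
\end{align}
By Corollary \ref{count} the right hand sides count $\bigoplus_nW_n(c)$. By Theorem \ref{free} the left hand sides count the targets of the injections in Proposition \ref{gordon}. \QED

\section{Monodromy of the KZ equation}

In this section we prove Proposition \ref{lattice}. It is close to the description of the KZ functor on standard modules in \cite{GGOR}, but we give a direct proof.

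Let $\psi\neq0$ be a solution of (\ref{KZ}) with values in the Specht module of shape $\mu$. The residue of the equation at $y_n=\infty$ is given by a Jucys--Murphy element, which is diagonalizable with real eigenvalues. Hence
\[
\psi=y_n^{c(\alpha-n+1)}(\psi'+o(1))\qquad(y_n\to\infty).
\]
Here $\alpha$ is the content of a corner of $\mu$, and $\psi'\neq0$ is a solution in $n-1$ variables for the shape without this corner. Repeating this we obtain a standard tableau, the \emph{leading tableau} of $\psi$. Let $T_\mu$ be the tableau filled column by column. It is obtained when the largest content is taken at every step.

\begin{lemma}\label{tableau}
For $0<c<1/2$, every non-zero $H$-stable space $L$ of solutions of shape $\mu$ contains a solution with leading tableau $T_\mu$.
\end{lemma}

\pf We use induction on $n$. Let $\alpha$ be the largest content which occurs in $L$ at the first step. The coefficients $\psi'$ of this power of $y_n$ form a non-zero stable space in $n-1$ variables, to which the induction hypothesis applies. If $\alpha$ is the largest content $\alpha_0$ of a corner of $\mu$, we are done. Otherwise $\alpha_0\geq\alpha+2$, and $L$ contains a solution whose leading tableau has the contents $\alpha_0,\alpha$ at $n-1,n$. We shall derive a contradiction.

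The solutions have convergent expansions in powers and logarithms of $1/y_{n-1}$ and $y_{n-1}/y_n$. Let $y_{n-1},y_n\to\infty$ with fixed ratio, and take the coefficients of the largest power which occurs in $L$. They form a non-zero space, stable under $\sigma_{n-1}$. Choose an eigenvector $f$ of $\sigma_{n-1}$ in it. Let $\alpha',\alpha''$ be the contents at $n-1,n$ in the leading term of $f$ as $y_n/y_{n-1}\to\infty$. By construction $\alpha''\leq\alpha$ and $\alpha'+\alpha''\geq\alpha_0+\alpha$. So $\alpha'\geq\alpha''+2$.

We project $f$ to a two dimensional space which contains a component of this leading term and is spanned by the two orders of these two boxes. Let $f_\pm$ be the coordinates along the eigenvectors of $P_{n-1,n}$, and let $t=\log(y_n/y_{n-1})>0$. After a power of $y_{n-1}y_n$ is removed, (\ref{KZ}) becomes
\[
f_+'=c\eta f_-,\qquad f_-'=c\eta f_+-c\coth(t/2)f_-,
\]
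where $4\eta^2=(\alpha'-\alpha'')^2-1$, and we may take $\eta>0$. The exponents at $t=\infty$ are $c(-1\pm(\alpha'-\alpha''))/2$, and $f$ is the solution with the smaller one. So we can normalize it to have $f_+>0>f_-$ for large $t$.

As long as these signs hold, $f_+$ and $-f_-\sinh^{2c}(t/2)$ are decreasing. Hence the signs hold for all $t>0$, and both functions are bounded below by positive constants as $t\to0$. On the other hand, the eigenvectors of $\sigma_{n-1}$ are the local solutions $(1,0)+O(t)$ and $t^{-2c}\bigl((0,1)+O(t)\bigr)$, with the distinct eigenvalues $1$ and $-\omega$. Since $2c<1$, neither has this property. This is a contradiction. \QED

\noindent{\it Proof of Proposition \ref{lattice}.}\quad Let $\phi\in M_\mu^*$ be the iterated coefficient belonging to $T_\mu$. At each step it is the coefficient of the dominant exponent, so it depends holomorphically on $c$. By Lemma \ref{tableau}, at $c=1/N$ no non-zero submodule lies in $\Ker\phi$. By Nakayama's lemma $\phi$ generates the $H$-module $M_\mu^*$ over $\cO$.

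Over the field of fractions, $M_\mu^*$ is the irreducible module of shape $\mu$, as one sees by deforming to $c=0$. The functional $\phi$ is a joint eigenvector of the monodromies of $y_m$ around $y_1,\dots,y_{m-1}$. These are the Jucys--Murphy elements of $H$. So $\phi$ is the seminormal vector of $T_\mu$.

The module $Q_\mu^*$ is the intersection of the permutation module of type $\mu$ with its irreducible component of shape $\mu$. This is the Specht module, because the latter is a pure submodule \cite{DJ}. It is generated by the column antisymmetrized vector, which is again the seminormal vector of $T_\mu$. Thus $M_\mu^*$ and $Q_\mu^*$ are generated by proportional vectors of the same irreducible module. \QED

\section{The annihilation pole}

We now prove Theorem \ref{main}. Fix $n$, $k$ and the spin $s$. Then $G_m$ must have the degree $s-\nu m^2/2+km/N$. By Proposition \ref{gordon} this means
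\[
s=(2-r)(\lambda,\lambda)/2-k|\lambda|/N+\deg\rho_\lambda G_m,\qquad|\lambda|=m.
\]
Let $d_n$ be the coefficient of $q^s$ in the right hand side of (\ref{fermi}) at $\xi_\alpha=1$.

First let $c$ be generic and close to $1/N$. We identify $(\wedge^NV)^{\otimes r}$ with $\C$ by means of $\epsilon$. Since $R^{N,1}=1$, the proof of Proposition \ref{gordon} shows that $\rho_N$ is a map
\[
\rho_N:\ W_m(c)\longrightarrow\C[x]\otimes W_{m-N}(c).
\]
Let $\mathcal T_n(c)$ be the space of sequences $G_m\in W_m(c)$, $m\leq n$, $m\equiv n$, of the above degrees, such that
\begin{equation}\label{rec}
\rho_NG_m=x^k\otimes G_{m-N}.
\end{equation}

\begin{lemma}\label{generic}
$\dim\mathcal T_n(c)=d_n$.
\end{lemma}

\pf Let $I$ be the space of $\Phi\in\C[x]\otimes W_{n-N}(c)$ such that $(1\otimes\rho_N)\Phi$ is symmetric in its two string variables. The image of $\rho_N$ lies in $I$, because $R^{N,N}=1$. We claim that it equals $I$.

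Let $0\neq\Phi\in I$, and let $\kappa$ be the largest partition with $(1\otimes\rho_\kappa)\Phi\neq0$. This function lies in $\C[x]\otimes E^{(r)}_\kappa$ and is symmetric in all the $N$-strings. So it lies in $E^{(r)}_\lambda$, where $\lambda$ is $\kappa$ with one more column of length $N$. By Corollary \ref{onto} it equals $\rho_\lambda G$ for some $G\in W_{\leq\lambda}$. Then $\Phi-\rho_NG$ is zero or has a smaller $\kappa$. The claim follows by induction.

For a sequence in $\mathcal T_{n-N}(c)$ we have $x^k\otimes G_{n-N}\in I$. Hence $\mathcal T_n(c)\to\mathcal T_{n-N}(c)$ is surjective. Its kernel is a homogeneous part of $\Ker\rho_N$. By Corollary \ref{onto}, $\Ker\rho_N$ has a filtration whose quotients are the $E_\lambda^{(r)}$ with $a_1<N$. By Theorem \ref{free} the kernel has dimension $d_n-d_{n-N}$. \QED

By Proposition \ref{poly}, the spaces $\mathcal T_n(c)$ lie in one finite dimensional space of polynomials. Choose a sequence of generic $c\to1/N$ along which they converge in the Grassmannian. Let $\mathcal T_n$ be the limit. It has dimension $d_n$, and its components lie in $W_m(1/N)$ by Proposition \ref{poly}.

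\begin{lemma}\label{limit}
For $(G_m)\in\mathcal T_n$ the functions $F_m=Z_mG_m$ satisfy {\rm(IV)}.
\end{lemma}

\pf Take $(G^c_m)\in\mathcal T_n(c)$ converging to $(G_m)$. The entire functions of Lemma \ref{poles} converge locally uniformly off a locally finite union of hyperplanes, and so everywhere by the maximum principle. Put $F^c_m=Z_mG_m^c$, where $Z_m$ is always taken at $c=1/N$, and consider
\[
f^c(u)=(\Res_{N-1}F_m^c)(z;w,z'),\qquad u=z-w,
\]
for general $z'$. Near $u=1/2$ it has only two simple poles, at $u=Nc/2$ and $u=1-Nc/2$.

At the first pole the string and $w$ form an $N$-string, and the residue is given by (\ref{rec}). By Lemma \ref{zeta} of the appendix, it tends to $\kappa_m\,\epsilon\otimes F_{m-N}(z')$ with a non-zero constant $\kappa_m$. Notice that the limit does not depend on the centre of the string.

For the second pole we move $w$ to the right end and apply the second equation of (\ref{red}). Writing $\mathbf z$ for the first $N-1$ variables, we get
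\[
G^c_m(\mathbf z,w,z')=\bigl(\cR_N(w-z'_1)\cdots\cR_{m-1}(w-z'_{m-N})\bigr)^{\otimes r}C^{-1}G^c_m(w+1,\mathbf z,z').
\]
At this pole $(w+1,\mathbf z)$ is an $N$-string, and $w+1-(z+\delta_1)-c=-(u-1+Nc/2)$. Hence the residue of $f^c$ tends to
\[
-\kappa_m\tau_m^{-1}S_N(w-z'_1)\cdots S_{m-1}(w-z'_{m-N})\,C^{-1}\bigl(\epsilon\otimes F_{m-N}(z')\bigr).
\]
Both residues converge. So the limit of $f^c$ has at most a simple pole at $u=1/2$, and its residue is the sum of the two limits. We absorb the constants $\kappa_m$ into the normalization of the $Z_m$, and obtain (IV). \QED

\noindent{\it Proof of Theorem \ref{main}.}\quad By Lemmas \ref{generic} and \ref{limit}, the spin $s$ part of $\cF_{n,k}$ has dimension at least $d_n$. By (IV), the kernel of $\cF_{n,k}\to\cF_{n-N,k}$ is $Z_nW'_n$ in case (P). By Proposition \ref{gordon} and Theorem \ref{free}, its spin $s$ part has dimension at most $d_n-d_{n-N}$. By induction on $n$ both bounds are equalities and the map is surjective. It also follows that the injections of Proposition \ref{gordon} are bijective in case (P). They commute with $SU(N)^r$, so we obtain (\ref{fermi}). \QED

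\section{Fermionic character formulas}

Let us prove Theorem \ref{cft}. We shall see that in both cases each multiplicity in (\ref{fermi}) is finite in the limit $n\to\infty$. By Theorem \ref{main} the limit is then the character of $\cF_k^{(i)}$.

Let $r=1$. For a dominant weight $\gamma$ of $sl_N$, the formula of Cherednik and Feigin \cite{CF} reads
\[
\sum_{|\lambda|\equiv i,\ a_1<N}\frac{q^{(\lambda-\gamma,\lambda-\gamma)/2}}{(q)_\lambda}P_\lambda(\xi;q)=\ch L(\Lambda_{i-|\gamma|})\cdot P_\gamma(\xi;q).
\]
For $\gamma=0$ it is the spinon formula (see also \cite{HK}), and for $N=2$ its left hand side is then (\ref{su2}). Take $\gamma=k\varpi_{N-1}$, so that $(\lambda,\gamma)=k|\lambda|/N$. The limit of (\ref{fermi}) is
\[
\ch L(\Lambda_{i+k})\cdot q^{-(\gamma,\gamma)/2}P_\gamma(\xi;q).
\]
The second factor is $\ch D_k(q^{-1},\xi)$ by \cite{Sa}. This proves (i). A product of this kind was found for $N=2$ in \cite{JMMT}.

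Let $r=2$. The columns of length $N$ contribute the factor $\prod_{m\geq0}(1-t^Nq^m)^{-1}$ to (\ref{cauchy}). Therefore
\begin{equation}\label{pcm}
\sum_{a_1<N}\frac{t^{|\lambda|}}{(q)_\lambda}P_\lambda(\xi_1;q)P_\lambda(\xi_2;q)=\prod_{m\geq0}\frac{1-t^Nq^m}{\prod_{j,l}(1-tq^m\xi_1^{(j)}\xi_2^{(l)})}.
\end{equation}
The denominator corresponds to the entries of $\partial_+^mg$, and the numerator to the polynomials $\partial_+^m\det g$. The latter form a regular sequence, because the hypersurface $\det g=0$ has rational singularities \cite{Mu}. So (\ref{pcm}) is the character of $\C[SL_N[[t]]]$, filtered by the degree in $g$. As a graded representation this algebra is the tensor product of $\C[SL_N]$ with the polynomial algebra in the components of $\partial_+^m(\partial_+g\,g^{-1})$, $m\geq0$. Its multiplicities are therefore finite, and (ii) follows.

For example, the chiral solutions of spin $0$ form one multiplet for each irreducible representation of $SU(N)$. The multiplet of the principal field $g$, and those of the two currents of spin $1$, are unique. Formula (\ref{pcm}) is also the character of the Peter--Weyl filtration of the current group \cite{FKM}. Its layer $\lambda$ corresponds to the operators whose leading form factor contains $n_a$ particles of type $\wedge^aV\otimes\wedge^aV$. For general $k$, the solutions are counted by (\ref{pcm}) with $t$ replaced by $tq^{-k/N}$.

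\appendix
\section{The function $\zeta$}

Here $c=1/N$. Let $\mathsf G$ be the Barnes function, $\mathsf G(u+1)=\Gamma(u)\mathsf G(u)$, and set
\[
b_1(u)=\frac{\mathsf G(1-c+u)}{\mathsf G(1+u)},\quad b_2(u)=\frac{\mathsf G(c+u)}{\mathsf G(1+u)},\quad b=b_1b_2^{r-1},\quad
\zeta(u)=\frac{\sin\pi u}{b(u)b(1-u)}.
\]
Since $b(u+1)=h(u)b(u)$, we have $\zeta(u)/\zeta(-u)=-h(u)/h(-u)$ and $\zeta(1-u)=\zeta(u)$. In the strip $0\leq\re u\leq1$ the function $\zeta$ is holomorphic, and its only zeros are simple zeros at $0$ and $1$. By the asymptotic formula for $\mathsf G$, $|\zeta(u)|$ equals $e^{\pi\nu|\im u|}$ up to powers of $|u|$, as $|\im u|\to\infty$ with $\re u$ bounded.

\begin{lemma}\label{zeta}
If the first $N$ variables form a string with centre $z$, then
\[
Z_m\cdot x^{k-(2-r)N(N-1)/2}\prod_{j=1}^{m-N}\varphi_N(z,z_j')=\kappa_mZ_{m-N}(z')
\]
with a non-zero constant $\kappa_m$.
\end{lemma}

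\pf For an $N$-string $\delta_1+c=\delta_N+1$. So the following products telescope:
\[
\prod_{j=1}^Nb_1(u+\delta_j)=\frac1{\Gamma(u+\delta_1)},\qquad\prod_{j=1}^Nb_2(u+\delta_j)=\prod_{j<N}\frac1{\Gamma(u+\delta_j)}.
\]
The set of the $\delta_j$ is symmetric about $0$. Hence
\[
\prod_{j=1}^N\zeta(u+\delta_j)=\gamma_{\delta_1}(u)\Bigl(\prod_{j<N}\gamma_{\delta_j}(u)\Bigr)^{r-1}\prod_{j=1}^N\sin\pi(u+\delta_j).
\]
By the reflection formula $\prod_j\gamma_{\delta_j}(u)\sin\pi(u+\delta_j)=\pi^N$. With $u=z-w$ we obtain, for both values of $r$,
\[
\varphi_N(z,w)\prod_{j=1}^N\zeta(u+\delta_j)=\pi^Ne^{-\pi i\nu N(z+w)}.
\]
Substitute this into the definition of $Z_m$. Since $\nu N=(2-r)(N-1)$, the powers of $x$ cancel, and the exponent of each $x'_j$ becomes $\nu(m-N)/2-k/N$. The constant is $\kappa_m=\pi^{N(m-N)}\prod_{j<l\leq N}\zeta((l-j)/N)$. \QED

\end{document}
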